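\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}{\par\noindent{\em Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\Zh}{\hat{\bf Z}}
\newcommand{\Sec}{{\cal S}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\n}{{\bf n}}
\newcommand{\ov}{\overline}

\begin{document}
\title{Function fields of curves with the same absolute Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a curve over a field $K$ and let $G_{K(X)}$ be the absolute Galois
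group of its function field. By theorems of Uchida, Pop and Mochizuki, $K(X)$
can be recovered from Galois theory when $K$ is finite, finitely generated or
$p$-adic. The closed points of $X$ can be recovered over far more general
fields, among them all Hilbertian and all pseudofinite fields. Over a
pseudofinite field, $K(X)$ even obeys the reciprocity law of class field
theory.

We show that the function field itself is, in general, not determined over
such fields. Every PAC field of characteristic $0$ which is not algebraically
closed is elementarily equivalent to $2^{\aleph_0}$ pairwise non-isomorphic
countable fields $K$ whose groups $G_{K(t)}$ are all isomorphic, compatibly
with the projections to $G_K$ and with all decomposition groups. There are
pseudofinite fields, and Hilbertian fields, over which all curves of a given
genus defined over $\ov{\Q}$ have the same group. We deduce that Uchida's
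theorem fails over suitable ultraproducts of finite fields.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Galois groups of function fields}

Unless finite fields are mentioned, all fields have characteristic $0$. We
write $G_F={\rm Gal}(\ov F/F)$. A {\bf curve} is smooth, projective and
geometrically connected. A curve $X/K$ gives an exact sequence
$$1\longrightarrow G_{\ov K(X)}\longrightarrow G_{K(X)}\longrightarrow G_K
\longrightarrow 1.$$
Each closed point of $X$ determines a conjugacy class of decomposition groups
$D\leq G_{K(X)}$, with inertia groups $I=D\cap G_{\ov K(X)}\cong\Zh(1)$. By
F.K.~Schmidt's theorem ([EP], Theorem 4.4.1), the decomposition groups of
distinct places of $\ov{K(X)}$ over $K$ intersect trivially. Hence $D$ is the
normalizer of $I$.

\begin{definition}
A field extension $K/k$ is {\bf neutral} if $\ov K:=K\otimes_k\ov k$ is an
algebraically closed field. We then identify $G_K$ with $G_k$.

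Let $K,L$ be neutral over $k$ and let $X/K$, $Y/L$ be curves. A {\bf Galois
equivalence} between $K(X)$ and $L(Y)$ consists of an isomorphism of profinite
groups $\alpha:G_{K(X)}\to G_{L(Y)}$ commuting with the projections to $G_k$,
and a bijection $\beta$ between the closed points of $X$ and of $Y$, such that
$\alpha$ maps the decomposition groups of each $P$ onto those of $\beta P$.
\end{definition}

A Galois equivalence preserves inertia groups and degrees of points. If
$G_k\cong\Zh$, it also preserves Frobenius classes.

\subsection{Birational anabelian geometry in dimension one}

Uchida proved that the function field of a curve over a finite field is
determined by its absolute Galois group ([Uc]). Pop proved this for curves over
number fields ([Po1]), and later for all infinite finitely generated fields, up
to inseparable extensions. The version relative to $G_K$ holds over
sub-$p$-adic fields ([Mo1], see also [CP]). Under additional hypotheses there
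are reconstruction theorems over Kummer-faithful fields ([Mo2], \S1, and [Ho]).

In dimension at least two no arithmetic is needed in the constant field. This
is Bogomolov's program, carried out over $\ov{\bf F}_p$ in [BT] and [Po2], and
announced over all algebraically closed fields in [OA]. In dimension one some
hypothesis is necessary. For algebraically closed $K$ the group $G_{K(X)}$ is
free ([Do]), and for $K={\bf R}$ it has a purely topological description (see
[KN] for ${\bf R}(t)$).

These two cases are already exceptional for the first step of the usual
proofs, the `local theory', which identifies the decomposition groups.
Koenigsmann established the local theory over every field which is neither
separably closed nor real closed and has no non-trivial henselian valuation
([Ko], Section 4). This leaves the problem whether function fields of curves
over such fields are determined by their Galois groups. In a related
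direction, Minamide, Sawada and Tsujimura ask whether anabelian phenomena
occur for fields with a sufficiently well-behaved class field theory, and they
extend the Neukirch--Uchida theorem to a class of infinite extensions of $\Q$
([MST], Introduction).

We answer the first question negatively. Our examples also show that the
reciprocity law is not a sufficient hypothesis in the second.

\subsection{The birational anabelian property}

\begin{definition}
For a class ${\cal K}$ of fields, the {\bf birational anabelian property} is
$${\bf BAP}({\cal K}):\qquad G_{K(X)}\cong G_{L(Y)}\ \Longrightarrow\
K(X)\cong L(Y),$$
for all $K,L\in{\cal K}$ and all curves $X/K$, $Y/L$. The isomorphism on the
right is one of abstract fields.
\end{definition}

A field is {\bf PAC} if every geometrically integral scheme of finite type over
it has a rational point. It is {\bf pseudofinite} if it is PAC with absolute
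Galois group $\Zh$. Infinite ultraproducts of finite fields are pseudofinite
([Ax]). We use the following results ([FJ], Sections 11.5, 11.6, 20.3, 27.3).

\begin{fact}\label{PAC}
Let $k$ be a PAC field.
\begin{enumerate}
\item $G_k$ is projective.
\item A neutral extension of $k$ which is PAC is an elementary extension.
\item If $G_k$ is free of countably infinite rank, then $k$ is Hilbertian.
\item $k$ has no ordering. If $k\neq\ov k$, it has no non-trivial henselian
valuation.
\end{enumerate}
\end{fact}

\begin{remark}\rm
The following two points explain the interest of these constant fields. They
are not used in the proofs.
\begin{enumerate}
\item By Fact \ref{PAC}.4, the local theory of [Ko] applies over all PAC fields
which are not algebraically closed.
\item Function fields of curves over a pseudofinite field $K$ satisfy the
global reciprocity law. By [RW] (see also [Mi], Chapter I, Appendix A) it
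suffices that $H^1(K',J)=0$ for the Jacobians $J$ of all curves over finite
extensions $K'$ of $K$. This holds because $K'$ is PAC.
\end{enumerate}
\end{remark}

We prove that {\bf BAP} fails in each of the following cases, even if the
isomorphism of groups is required to be a Galois equivalence:
\begin{itemize}
\item for the models of any complete theory of PAC fields of characteristic $0$
which are not algebraically closed, already with $X=Y={\bf P}^1$ (Theorem
\ref{constants}, Corollary \ref{theories});
\item for a single suitable pseudofinite or Hilbertian field, in every positive
genus (Theorem \ref{curves}, Corollary \ref{single});
\item for a single suitable ultraproduct of finite fields (Theorem
\ref{ultra}).
\end{itemize}

The idea is as follows. The arithmetic fundamental group of $X\setminus A$
depends only on the Galois section which the finite set $A$ defines on a
configuration space. When $G_k$ is projective, one can build very different
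neutral extensions of $k$ whose points define the same sections. The closed
points of two curves can then be matched one at a time.

Several tools have earlier sources. The description of sections by their
neighbourhoods is due to Tamagawa ([Ta], Section 2). Neutral extensions are
built as unions of countable towers of function fields in [Ko], Section 3.
Realizing sections by points of PAC fields is the idea behind the embedding
lemma of Jarden and Kiehne ([JK]).

The following observation, of a type familiar in the model theory of function
fields, will distinguish our fields.

\begin{observation}\label{definable}
Let $K,L$ be PAC fields and let $X/K$, $Y/L$ be curves. Every field isomorphism
$K(X)\to L(Y)$ maps $K$ onto $L$.
\end{observation}

\begin{proof}
Choose an odd $n$ such that $(n-1)/2$ exceeds the genera of $X$ and $Y$. For a
field $F$ put
$$R(F)=\{u\in F\mid u^n+1\mbox{ is a square in }F\}.$$
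The curve $v^2=u^n+1$ has genus $(n-1)/2$, so $R(K(X))\subseteq K$. For
$a\in K^\times$, the polynomials $u^n+1$ and $(a-u)^n+1$ are squarefree and not
proportional. Hence the equations $v^2=u^n+1$, $w^2=(a-u)^n+1$ define a
geometrically integral scheme, which has a $K$-point. So $a$ is a sum of two
elements of $R(K)$. Thus $K$ is the subfield generated by $R(K(X))$, and
likewise for $L$.
\end{proof}

\section{Sections for a projective Galois group}

In Sections 2--4, $k$ is a countable field whose absolute Galois group $G$ is
projective. This means that homomorphisms from $G$ lift through epimorphisms of
profinite groups. We fix an embedding $\ov k\subseteq\C$.

A {\bf variety} is a smooth, quasi-projective, geometrically connected
$k$-scheme $V$, and $\ov V=V\otimes_k\ov k$. Up to isomorphism there are only
countably many varieties and morphisms between them. We use that $\pi_1(\ov V)$
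is the profinite completion of the topological fundamental group of $V(\C)$,
and that geometric fundamental groups in characteristic $0$ do not change under
extension of the algebraically closed base field ([SGA1], XII and XIII).

\subsection{Sections and their neighbourhoods}

Let $\Sec(V)$ be the set of $\pi_1(\ov V)$-conjugacy classes of continuous
sections of
$$1\longrightarrow\pi_1(\ov V)\longrightarrow\pi_1(V)\longrightarrow G
\longrightarrow 1.$$
It does not depend on the base point in $\ov V$, and a morphism $f:Z\to V$
induces $f_*:\Sec(Z)\to\Sec(V)$. We say that $s\in\Sec(V)$ {\bf lifts} to $Z$
if it lies in the image of $f_*$.

If $K/k$ is neutral, a point $x\in V(K)$ induces a section
$s_x:G=G_K\to\pi_1(V)$. We denote its class by $[x]\in\Sec(V)$. Clearly
$f_*[x]=[f(x)]$. In this way we can compare points with values in different
neutral extensions of $k$.

A {\bf neighbourhood} of $s\in\Sec(V)$ is a finite \'etale morphism of
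varieties $W\to V$ such that $s$ lifts to $W$. Equivalently, $W$ corresponds to
an open subgroup of $\pi_1(V)$ which contains the image of a representative of
$s$.

\begin{lemma}\label{nbhd}
Let $K/k$ be neutral, $x\in V(K)$ and $s\in\Sec(V)$.
\begin{enumerate}
\item A finite \'etale morphism of varieties $W\to V$ is a neighbourhood of
$[x]$ iff $x$ lifts to $W(K)$.
\item $[x]=s$ iff $x$ lifts to $W(K)$ for every neighbourhood $W$ of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $W$ correspond to $H\leq\pi_1(V)$. The geometric fibre over $x$ is
$\pi_1(V)/H$, with $G$ acting through $s_x$. The group $\pi_1(\ov V)$ acts
transitively on this set. So $G$ has a fixed point iff some
$\pi_1(\ov V)$-conjugate of $s_x(G)$ lies in $H$.

2. One direction follows from 1. For the other, fix a representative $s$. Let
$N$ run through the open subgroups of $\pi_1(\ov V)$ which are normal in
$\pi_1(V)$. Each $Ns(G)$ defines a neighbourhood of $s$. So there is
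$g\in\pi_1(\ov V)$ with $gs_x(G)g^{-1}\subseteq Ns(G)$, which means
$$gs_x(\sigma)g^{-1}\in Ns(\sigma)\quad\mbox{for all }\sigma\in G.$$
The set of such $g$ is closed and decreases with $N$. By compactness one $g$
works for all $N$, and then $gs_xg^{-1}=s$.
\end{proof}

\subsection{Three lifting lemmas}

\begin{lemma}\label{lift}
Let $f:Z\to V$ be a morphism of varieties. If $\pi_1(\ov Z)\to\pi_1(\ov V)$ is
surjective, then every $s\in\Sec(V)$ lifts to $Z$. This applies when $f$ is
dominant with geometrically irreducible generic fibre, and in particular to
open immersions.
\end{lemma}

\begin{proof}
The map $\pi_1(Z)\to\pi_1(V)$ is surjective and $G$ is projective. For the
second assertion, let $W\to\ov V$ be a connected finite \'etale cover. Every
component of $W\times_{\ov V}\ov Z$ dominates $\ov V$, and the generic fibre of
this scheme over $\ov V$ is irreducible. So it is connected.
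\end{proof}

Call a smooth morphism of varieties $V'\to V$ a {\bf fibration} if
$V'(\C)\to V(\C)$ is a locally trivial topological fibre bundle with non-empty
connected fibres. For example, $V'\to\Spec k$ is always a fibration. If
$B\to V$ is any morphism of varieties, then $B\times_VV'$ is a variety and its
projection to $B$ is a fibration.

\begin{lemma}\label{amalgam}
Let $V'\to V$ be a fibration and let $B\to V$ be a morphism of varieties. If
$b\in\Sec(B)$ and $s'\in\Sec(V')$ have the same image in $\Sec(V)$, then some
element of $\Sec(B\times_VV')$ maps to both $b$ and $s'$.
\end{lemma}

\begin{proof}
Put $Z=B\times_VV'$, and use a $\ov k$-point of $Z$ and its images as base
points. The two fibrations have the same fibre through these points. Apply the
homotopy sequence of a fibre bundle and the right exactness of profinite
completion. They show that $\pi_1(Z)\to\pi_1(B)$ and $\pi_1(V')\to\pi_1(V)$ are
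surjective, and that the fundamental group of the common fibre maps onto both
kernels. Hence
$$\pi_1(Z)\longrightarrow\pi_1(B)\times_{\pi_1(V)}\pi_1(V')$$
is surjective. As $\pi_1(\ov{V'})\to\pi_1(\ov V)$ is surjective, we may choose
representatives of $b$ and $s'$ which induce the same section of $\pi_1(V)$.
They define a homomorphism from $G$ to the fibre product, and this lifts to
$\pi_1(Z)$.
\end{proof}

To control transcendence degrees we need a Lefschetz theorem ([FL], Theorem
1.1).

\begin{fact}\label{Lefschetz}
Let $Z\subseteq{\bf P}^r_{\C}$ be smooth, irreducible and locally closed, and
let $e<\dim Z$. For all linear subspaces $\Lambda$ of codimension $e$ in a dense
Zariski open subset of the Grassmannian, $Z\cap\Lambda$ is irreducible and its
topological fundamental group surjects onto that of $Z$.
\end{fact}

\begin{lemma}\label{cut}
Let $Z\to B$ be a dominant morphism of varieties with $\dim B\geq1$. There is a
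closed subvariety $B'\subseteq Z$ which dominates $B$, has the same dimension as
$B$, and to which every element of $\Sec(Z)$ lifts.
\end{lemma}

\begin{proof}
Let $e=\dim Z-\dim B$. If $e=0$, take $B'=Z$. Otherwise embed $Z$ in a
projective space and fix a non-empty fibre of $\ov Z\to\ov B$ of pure dimension
$e$. A general linear subspace $\Lambda$ of codimension $e$ satisfies Fact
\ref{Lefschetz}. By Bertini's theorem it also meets $Z$ in a smooth scheme of
dimension $\dim B$, and it meets the chosen fibre in a non-empty finite set.

As $k$ is infinite, we can choose such a $\Lambda$ defined over $k$. Put
$B'=Z\cap\Lambda$. Then $B'\to B$ has a non-empty finite fibre, so it is
dominant. Sections lift by Lemma \ref{lift}.
\end{proof}

\section{Countable fields with prescribed sections}

\subsection{A countable stock of sections}

The points over a countable field define only countably many sections, so we
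select these in advance. We fix countable subsets $\Sigma(V)\subseteq\Sec(V)$,
for all varieties $V$, with the following properties.
\begin{itemize}
\item[($\Sigma1$)] $\Sigma(\Spec k)=\Sec(\Spec k)$, and
$f_*\Sigma(Z)\subseteq\Sigma(V)$ for every morphism $f:Z\to V$.
\item[($\Sigma2$)] Let $Z\to V_1$ and $Z\to V_2$ be morphisms and let
$s_i\in\Sigma(V_i)$. If some element of $\Sec(Z)$ maps to $s_1$ and $s_2$, then
so does some element of $\Sigma(Z)$.
\end{itemize}
To obtain such sets, start with the unique element of $\Sec(\Spec k)$. Add all
images required by ($\Sigma1$) and one witness for each instance of
($\Sigma2$), and repeat this $\omega$ times. Each round adds countably many
elements. Taking the two morphisms in ($\Sigma2$) equal, we see that an element
of $\Sigma(V)$ which lifts to $Z$ has a lift in $\Sigma(Z)$.

\begin{definition}
A {\bf $\Sigma$-field} is a countable neutral extension $K/k$ which is PAC and
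satisfies:
\begin{itemize}
\item[{\rm(R1)}] $[x]\in\Sigma(V)$ for every variety $V$ and every $x\in V(K)$.
\item[{\rm(R2)}] If $f:V'\to V$ is a fibration, $x\in V(K)$, $s'\in\Sigma(V')$
and $f_*s'=[x]$, then there is $x'\in V'(K)$ with $f(x')=x$ and $[x']=s'$.
\end{itemize}
\end{definition}

By (R2) with $V=\Spec k$, every element of $\Sigma(V')$ comes from a point of
$V'(K)$.

\subsection{Construction of the fields}

\begin{proposition}\label{exist}
For every $d\in\{1,2,\ldots,\aleph_0\}$ there is a $\Sigma$-field of
transcendence degree $d$ over $k$.
\end{proposition}

\begin{proof}
We construct dominant morphisms of varieties
$$B_0\longleftarrow B_1\longleftarrow B_2\longleftarrow\cdots$$
and classes $b_m\in\Sigma(B_m)$ such that $b_{m+1}$ maps to $b_m$. The field
will be $K=\bigcup_mE_m$, where $E_m=k(B_m)$. Let $B_0={\bf A}^d$ if $d$ is
finite, and $B_0={\bf A}^1$ otherwise. Let $b_0$ be the class of the origin.

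Each stage $n$ creates countably many tasks, of the four kinds listed below. By
a diagonal enumeration, each task is treated at some stage $m\geq n$. To treat
it we specify a dominant morphism $Z\to B_m$ and a lift $z\in\Sec(Z)$ of $b_m$.

\medskip\noindent
{\bf (a)} {\em A finite \'etale cover $W$ of a dense open $U\subseteq B_n$ is
given.} Let $U'$ be the preimage of $U$ in $B_m$. By Lemma \ref{lift}, $b_m$
lifts to a section $s$ of $\pi_1(U')$. Let $N$ be the kernel of the action of
$\pi_1(\ov{U'})$ on the geometric fibre of $W$. It is normal in $\pi_1(U')$.
Let $Z\to U'$ correspond to $Ns(G)$, and let $z$ be the class of $s$. The
pullback of $W$ to $\ov Z$ is a trivial cover.

\medskip\noindent
{\bf (b)} {\em A neighbourhood $W\to B_n$ of $b_n$ is given.} Choose a
representative $s$ of $b_m$. Then $W$ corresponds to an open subgroup of
$\pi_1(B_n)$ which contains the image of $s(G)$. Let $Z\to B_m$ correspond to
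its preimage in $\pi_1(B_m)$, and let $z$ be the class of $s$. The morphism
$Z\to B_n$ factors through $W$.

\medskip\noindent
{\bf (c)} {\em A geometrically integral $E_n$-scheme $T$ of finite type is
given.} The function field of $T\otimes E_m$ is regular over $E_m$, hence over
$k$. So there is a variety $Z$ with a morphism to $B_m$ whose generic fibre is
a dense open subset of $T\otimes E_m$. Lemma \ref{lift} provides $z$.

\medskip\noindent
{\bf (d)} {\em A fibration $f:V'\to V$, a morphism $x:B_n\to V$ and a class
$s'\in\Sigma(V')$ with $f_*s'=x_*b_n$ are given.} Let $Z=B_m\times_VV'$. By
Lemma \ref{amalgam} we can choose $z$ mapping to $b_m$ and to $s'$.

\medskip
In each case let $B_{m+1}\subseteq Z$ be given by Lemma \ref{cut}. Then $z$
lifts to $B_{m+1}$. By ($\Sigma2$) there is $b_{m+1}\in\Sigma(B_{m+1})$ which
maps to $b_m$ and, in case (d), to $s'$. These steps preserve the dimension. If
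$d=\aleph_0$, we also insert infinitely many steps $B_{m+1}=B_m\times{\bf A}^1$,
with $b_{m+1}$ the image of $b_m$ under the zero section. So $K$ has
transcendence degree $d$ over $k$.

As $K/k$ is regular, $K\otimes_k\ov k$ is an algebraic field extension of $K$.
By (a), every separable polynomial over $K$ splits in it. Hence $K/k$ is
neutral. By (c), $K$ is PAC.

Let $\xi_n\in B_n(K)$ be the point given by $E_n\subseteq K$. By (b), $\xi_n$
lifts to every neighbourhood of $b_n$. So $[\xi_n]=b_n$ by Lemma \ref{nbhd}.

A point $x\in V(K)$ is given by a rational map from some $B_n$ to $V$. By (a),
this becomes a morphism $x:B_n\to V$ after increasing $n$. Then
$[x]=x_*b_n\in\Sigma(V)$, which is (R1). In the situation of (R2), the
corresponding task (d) produces a morphism $x':B_{m+1}\to V'$ above $x$ with
$x'_*b_{m+1}=s'$. The point $x'(\xi_{m+1})$ is as required.
\end{proof}

\begin{proposition}\label{many}
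If $G\neq1$, then for every $d\in\{1,2,\ldots,\aleph_0\}$ there are
$2^{\aleph_0}$ $\Sigma$-fields of transcendence degree $d$ over $k$ which are
pairwise non-isomorphic as abstract fields.
\end{proposition}

\begin{proof}
Fix $n\geq2$ and a non-trivial continuous homomorphism $\varphi_1$ from $G$ to
the symmetric group ${\rm Sym}(n)$. Let $\varphi_0$ be the trivial one. Let $u$
be the first coordinate on $B_0$, and for $c\in\Q$ put
$$h_c(u,T)=T^n-nT-(u-c).$$
Let $M_c$ be the splitting field of $h_c$ over $\ov k(u)$. Its finite branch
points are $c+(1-n)\zeta$ with $\zeta^{n-1}=1$, and the inertia groups there
are generated by transpositions. They generate the Galois group, which is
transitive. So the Galois group is ${\rm Sym}(n)$.

Consider a stage $m$ of the previous construction, and let $M$ be the algebraic
closure of $\ov k(u)$ in $\ov k(B_m)$. For all but finitely many $c$, the finite
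branch points of $M_c$ are unramified in $M$, and the fibres of
$u:\ov{B_m}\to{\bf A}^1$ over them are non-empty and smooth. For such $c$, the
field $M_c\cap M$ is unramified over ${\bf A}^1$, so it equals $\ov k(u)$. Hence
$h_c$ still has Galois group ${\rm Sym}(n)$ over $\ov k(B_m)$.

Let $U\subseteq B_m$ be the complement of these fibres, and let
$\rho:\pi_1(U)\to{\rm Sym}(n)$ be the action on the roots of $h_c$. The kernel
of $\pi_1(U)\to\pi_1(B_m)$ contains the inertia groups along the removed
fibres. Its image under the surjection $\rho$ is therefore a normal subgroup
containing a transposition, and so it is all of ${\rm Sym}(n)$. Consequently
$$\pi_1(U)\longrightarrow\pi_1(B_m)\times{\rm Sym}(n)$$
is surjective.

For $i=0,1$, the homomorphism given by $\varphi_i$ and a representative of
$b_m$ thus lifts to a section of $\pi_1(U)$. Its image lies in the open subgroup
$$H_i=\{g\in\pi_1(U)\mid\rho(g)=\varphi_i(\ov g)\},$$
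where $\ov g$ is the image of $g$ in $G$. So $H_i$ defines a variety $Z_i$,
finite \'etale over $U$, to which $b_m$ lifts. We may continue the construction
with $B_{m+1}=Z_i$ and a lift $b_{m+1}\in\Sigma(Z_i)$. For the resulting field
$K$, the group $G_K=G$ acts on the roots of $h_c(u,T)$ through $\varphi_i$.
Hence $h_c(u,T)$ splits in $K$ iff $i=0$.

Now reserve infinitely many stages for steps of this kind, and follow both
choices each time. At the $j$-th such stage there are only finitely many
branches, so one value $c_j$ serves for all of them. For each set $J$ of
natural numbers we obtain a $\Sigma$-field $K$ and an element $u\in K$ with
$$J=\{j\mid h_{c_j}(u,T)\mbox{ splits in }K\}.$$
The elements of one countable field give rise to only countably many sets $J$.
So there are $2^{\aleph_0}$ isomorphism classes.
\end{proof}

\section{Matching closed points}

\subsection{Configuration spaces}

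Let $S$ be a variety and let ${\cal X}\to S$ be a smooth projective family of
curves. For a tuple $\n=(n_1,\ldots,n_m)$ of positive integers put
$|\n|=\sum n_i$. Let $S_\n$ be the scheme parametrizing a point $x$ of $S$
together with pairwise disjoint \'etale divisors $D_1,\ldots,D_m$ of degrees
$n_1,\ldots,n_m$ on the fibre ${\cal X}_x$. It is the quotient of the complement
of the diagonals in the $|\n|$-fold fibre power of ${\cal X}/S$ by the free
action of $\prod{\rm Sym}(n_i)$. For the empty tuple, $S_\n=S$. Let
$$U_\n\subseteq{\cal X}\times_SS_\n$$
be the complement of the universal divisors.

By Ehresmann's theorem, the family ${\cal X}\times_SS_\n$ together with these
divisors is topologically locally trivial over $S_\n(\C)$. Hence
$U_\n\to S_\n$ is a fibration. So is each forgetful map $S_{\n,n}\to S_\n$,
whose fibre is the space of $n$-element subsets of a connected punctured
surface (cf.\ [FN]). By induction, all these schemes are varieties.

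The next lemma is standard. The argument for its first part goes back to [An].

\begin{lemma}\label{exact}
Let $|\n|\geq3$. For a geometric point $v$ of $\ov{U_\n}$, let $\Delta_v$ be
the fundamental group, based at $v$, of the geometric fibre of $U_\n\to S_\n$
through $v$.
\begin{enumerate}
\item The sequence $1\to\Delta_v\to\pi_1(U_\n,v)\to\pi_1(S_\n,v)\to1$ is exact.
\item The isomorphism $\Delta_v\to\Delta_{v'}$ induced by an \'etale path from
$v$ to $v'$ in $\ov{U_\n}$ maps, for each $i$, the inertia groups at the points
of $D_i$ onto the inertia groups at the points of $D_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every geometric point is defined over a countable algebraically closed field,
which embeds into $\C$ over $\ov k$. So we may assume that $v$ and $v'$ are
complex points.

1. Only injectivity is in question. The topological fundamental group $\Gamma$
of the fibre is free of finite rank at least $2$. The image of
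$\pi_2(S_\n(\C))$ in $\Gamma$ is central, hence trivial. So $\Gamma$ is a normal
subgroup of the topological fundamental group of $U_\n(\C)$. As $\Gamma$ is
finitely generated, the conjugation action extends to a continuous action of
$\pi_1(\ov{U_\n})$ on $\hat\Gamma=\Delta_v$. The kernel of
$\Delta_v\to\pi_1(\ov{U_\n})$ therefore lies in the centre of $\Delta_v$, which
is trivial.

2. Consider first a topological path. Trivializing the family along its image
in $S_\n(\C)$ gives a homeomorphism of the two compact fibres which respects
each $D_i$. So a small loop around a point of $D_i$ is sent to a conjugate of a
small loop around a point of $D_i$. This is a closed condition on the path,
since a finite union of conjugacy classes in $\Delta_{v'}$ is compact.
Topological paths are dense among \'etale paths, so the condition always holds.
The same applies to the inverse path.
\end{proof}

\subsection{From matchings to Galois equivalences}

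Let $K,L$ be neutral extensions of $k$, not necessarily countable. Let
$x\in S(K)$ and $y\in S(L)$, and put $X={\cal X}_x$, $Y={\cal X}_y$. Distinct
closed points $P_1,\ldots,P_m$ of $X$, of degrees $n_1,\ldots,n_m$, define a
point $(x;P_1,\ldots,P_m)\in S_\n(K)$.

\begin{definition}
A degree preserving bijection $\beta$ from a set of closed points of $X$ to a
set of closed points of $Y$ is a {\bf partial matching} if
$$[(x;P_1,\ldots,P_m)]=[(y;\beta P_1,\ldots,\beta P_m)]\quad\mbox{in }
\Sec(S_\n)$$
for all $m\geq0$ and all distinct $P_1,\ldots,P_m$ in its domain. It is a
{\bf matching} if it is a bijection between all closed points of $X$ and all
closed points of $Y$.
\end{definition}

The condition does not depend on the order of the $P_i$, and it passes to
subsets by functoriality. The empty map is a partial matching iff $[x]=[y]$.

\begin{proposition}\label{backforth}
If $K$ and $L$ are $\Sigma$-fields, every finite partial matching extends to a
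matching.
\end{proposition}

\begin{proof}
Let $\beta$ have domain $\{P_1,\ldots,P_m\}$, and let $P$ be a further closed
point of $X$, of degree $n$. By (R1) for $K$, the class
$s'=[(x;P_1,\ldots,P_m,P)]$ lies in $\Sigma(S_{\n,n})$. Its image in
$\Sec(S_\n)$ is $[(y;\beta P_1,\ldots,\beta P_m)]$. By (R2) for $L$, there is an
\'etale divisor $Q$ of degree $n$ on $Y$, disjoint from the $\beta P_i$, with
$$[(y;\beta P_1,\ldots,\beta P_m,Q)]=s'.$$
The last universal divisor is finite \'etale over $S_{\n,n}$. Its geometric
fibres over two points of the same class are isomorphic $G$-sets. As $G$ is
transitive on $P(\ov K)$, it is transitive on $Q(\ov L)$. So $Q$ is a closed
point, and we may put $\beta P=Q$.

By symmetry, any closed point of $Y$ can be added to the range. Both curves have
countably many closed points, so alternating the two steps gives a matching.
\end{proof}

\begin{proposition}\label{equivalence}
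Every matching $\beta$ is part of a Galois equivalence $(\alpha,\beta)$ between
$K(X)$ and $L(Y)$.
\end{proposition}

\begin{proof}
Let $\eta$ and $\eta'$ be geometric generic points of $X_{\ov K}$ and
$Y_{\ov L}$. Let $A$ run through the finite sets of at least three closed points
of $X$. Write $U_A\to S_A$ for the family $U_\n\to S_\n$ whose divisors are
indexed by $A$ and have the corresponding degrees. Let $x_A\in S_A(K)$ and
$y_A\in S_A(L)$ be the points defined by $A$ and $\beta A$.

The fibres of $U_A$ over these points are $X\setminus A$ and
$Y\setminus\beta A$. So we may regard $\eta$ and $\eta'$ as geometric points of
$\ov{U_A}$. Put
$$\Pi_A=\pi_1(X\setminus A,\eta),\qquad\Pi'_A=\pi_1(Y\setminus\beta A,\eta').$$
The group $\Pi_A$ is an extension of $G$ by $\Delta_\eta$. By Lemma
\ref{exact}.1, it maps isomorphically onto the preimage of $s_{x_A}(G)$ in
$\pi_1(U_A,\eta)$. Likewise $\Pi'_A$ is the preimage of $s_{y_A}(G)$ in
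$\pi_1(U_A,\eta')$.

Let ${\cal P}_A$ be the set of \'etale paths from $\eta$ to $\eta'$ in
$\ov{U_A}$ whose image in $\ov{S_A}$ carries $s_{x_A}$ to $s_{y_A}$. It is a
closed subset of the profinite set of all paths. Since $[x_A]=[y_A]$, a suitable
path exists in $\ov{S_A}$. It lifts to $\ov{U_A}$, because
$\pi_1(\ov{U_A})\to\pi_1(\ov{S_A})$ is surjective. So ${\cal P}_A$ is not empty.
Each of its elements induces an isomorphism $\Pi_A\to\Pi'_A$ over $G$.

For $A\subseteq A'$, forgetting divisors gives a morphism $U_{A'}\to U_A$ above
$S_{A'}\to S_A$. On our two fibres it restricts to the open immersions. It
therefore induces a continuous map ${\cal P}_{A'}\to{\cal P}_A$, compatible with
the projections $\Pi_{A'}\to\Pi_A$ and $\Pi'_{A'}\to\Pi'_A$. By compactness the
inverse limit of the ${\cal P}_A$ is not empty. An element of it yields an
isomorphism
$$\alpha:\ G_{K(X)}=\varprojlim\Pi_A\longrightarrow
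\varprojlim\Pi'_A=G_{L(Y)}$$
over $G$.

Let $I\leq G_{K(X)}$ be an inertia group of $P$, and let $I'\leq G_{L(Y)}$ be
an inertia group of $\beta P$. By Lemma \ref{exact}.2, for each $A$ containing
$P$ there is $g\in G_{L(Y)}$ such that $\alpha(I)$ and $gI'g^{-1}$ have the same
image in $\Pi'_A$. The set of such $g$ is closed and decreases as $A$ grows. By
compactness, $\alpha(I)$ is conjugate to $I'$. Decomposition groups are the
normalizers of inertia groups, so they correspond as well.
\end{proof}

\section{Counterexamples to the birational anabelian property}

\subsection{The constant field is not determined}

\begin{theorem}\label{constants}
Let $k$ be a countable field of characteristic $0$ with non-trivial projective
absolute Galois group. There is a class ${\cal K}$ of countable PAC fields, all
neutral over $k$, such that:
\begin{enumerate}
\item For each $d\in\{1,2,\ldots,\aleph_0\}$, ${\cal K}$ contains $2^{\aleph_0}$
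pairwise non-isomorphic fields of transcendence degree $d$ over $k$.
\item For all $K,L\in{\cal K}$ and every curve $X/k$, the fields $K(X)$ and
$L(X)$ are Galois equivalent.
\item If $K,L\in{\cal K}$ are not isomorphic, then neither are $K(X)$ and
$L(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let ${\cal K}$ be the class of $\Sigma$-fields. Then 1 is Proposition \ref{many}
and 3 follows from Observation \ref{definable}. For 2, take $S=\Spec k$ and
${\cal X}=X$. As $\Sec(S)$ has one element, the empty map is a partial matching.
Apply Propositions \ref{backforth} and \ref{equivalence}.
\end{proof}

\begin{corollary}\label{theories}
Let $\Phi$ be a PAC field of characteristic $0$ which is not algebraically
closed. There are $2^{\aleph_0}$ pairwise non-isomorphic countable fields
$K\equiv\Phi$ for which the fields $K(t)$ are Galois equivalent and pairwise
non-isomorphic.
\end{corollary}

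\begin{proof}
Apply Theorem \ref{constants} to a countable elementary subfield $k$ of $\Phi$,
using Fact \ref{PAC}.1 and \ref{PAC}.2.
\end{proof}

If $\Phi$ is pseudofinite or Hilbertian, then so are all these $K$, since both
properties are elementary. Taking instead $k\subseteq\ov{\Q}$ with
$G_k\cong\Zh$ in Theorem \ref{constants}, we see that $G_{K(t)}$ does not even
determine the transcendence degree of a pseudofinite field $K$.

\subsection{The curve is not determined}

\begin{theorem}\label{curves}
Let $k$ and ${\cal K}$ be as in the proof of Theorem \ref{constants}, and
suppose that $k$ contains an algebraically closed field $k_0$. Let $X,Y$ be
curves of the same genus over $k_0$, with distinct points
$P_1,\ldots,P_r\in X(k_0)$ and distinct points $Q_1,\ldots,Q_r\in Y(k_0)$, where
$r\geq0$. Then for all $K,L\in{\cal K}$ there is a Galois equivalence
$(\alpha,\beta)$ between $K(X)$ and $L(Y)$ with $\beta P_i=Q_i$ for all $i$.
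\end{theorem}

\begin{proof}
Both curves are fibres of one family over a smooth connected quasi-projective
$k_0$-scheme. In genus $0$ take a point, in genus $1$ the space of non-singular
Weierstrass equations, and in higher genus the Hilbert scheme of smooth
tricanonically embedded curves ([DM]). The two marked curves then define
$k_0$-points of the same connected configuration space $V_0$ over $k_0$.

Put $V=V_0\otimes_{k_0}k$. As $\pi_1(\ov V)\to\pi_1(V_0)$ is an isomorphism, we
have $\pi_1(V)=\pi_1(V_0)\times G$. For a point of $V_0(k_0)$, the first
component of the associated section factors through $G_{k_0}=1$. So all these
points have the same class in $\Sec(V)$. Thus $P_i\mapsto Q_i$ is a partial
matching, and Propositions \ref{backforth} and \ref{equivalence} apply.
\end{proof}

\begin{corollary}\label{single}
There is a countable field $K\supseteq\ov{\Q}$, which can be chosen pseudofinite
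or Hilbertian, with the following properties.
\begin{enumerate}
\item For curves $X/\ov{\Q}$, the Galois equivalence class of $K(X)$ depends
only on the genus of $X$. In each positive genus, these fields fall into
infinitely many isomorphism classes.
\item There is a Galois equivalence of $K(t)$ with itself which fixes the points
$0,1,\infty$ and sends $2$ to $3$. It is not induced by a field automorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
For the pseudofinite case let $k$ be the henselization of $\ov{\Q}(u)$ at $u=0$,
so that $G_k\cong\Zh$. For the Hilbertian case let $k=\ov{\Q}(u)$. Then $G_k$ is
free of countably infinite rank ([Do]), and Fact \ref{PAC}.3 applies to the
members of ${\cal K}$. In either case take any $K\in{\cal K}$. The Galois
equivalences are given by Theorem \ref{curves}.

By Observation \ref{definable}, an isomorphism $K(X)\to K(Y)$ restricts to an
automorphism of $K$, and hence of $\ov{\Q}$. So the moduli points of $X$ and $Y$
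are conjugate under $G_{\Q}$. Each such orbit is finite, which proves 1. For the
same reason, an automorphism of $K(t)$ is composed of an automorphism of $K$ and
a M\"obius transformation. If it fixes $0,1,\infty$, it fixes $2$.
\end{proof}

For example, $y^2=x^3-x$ and $y^2=x^3+1$ define non-isomorphic, Galois
equivalent function fields over such a field $K$.

\subsection{Ultraproducts of finite fields}

\begin{lemma}\label{Los}
Let $k$ be countable with $G_k\cong\Zh$, let $K/k$ be neutral, and let
${\cal X}\to S$ be as in Section 4. For $i\in I$, let $x_i,y_i\in S(K)$ and let
$\beta_i$ be a matching between ${\cal X}_{x_i}$ and ${\cal X}_{y_i}$. Let $K^*$
be the ultrapower of $K$ with respect to an ultrafilter on $I$, and let
$x,y\in S(K^*)$ be represented by $(x_i)$ and $(y_i)$. Then $K^*/k$ is neutral,
and there is a matching between ${\cal X}_x$ and ${\cal X}_y$.
\end{lemma}

\begin{proof}
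As an elementary extension of $K$, the field $K^*$ is regular over $k$ and has
exactly one extension of each finite degree. These extensions therefore come
from $k$, so $K^*/k$ is neutral.

An \'etale divisor of degree $n$ is a closed point iff the corresponding
rational point of $S_{(n)}$ does not lift to $S_{(a,n-a)}$ for any $0<a<n$. This
is a first-order condition. By \L o\'s's theorem, the closed points of degree
$n$ of ${\cal X}_x$ form the ultraproduct of the sets of closed points of degree
$n$ of the ${\cal X}_{x_i}$, and likewise for $y$. So the $\beta_i$ induce a
degree preserving bijection $\beta$.

To see that $\beta$ is a matching, it suffices to prove the following. If $V$ is
a variety and $v_i,w_i\in V(K)$ satisfy $[v_i]=[w_i]$ for almost all $i$, then
the points $v,w\in V(K^*)$ which they represent satisfy $[v]=[w]$.

Let $W$ be a neighbourhood of $[v]$. Then $v$ lifts to $W(K^*)$, so almost all
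$v_i$ lift to $W(K)$. By Lemma \ref{nbhd}.1, almost all $w_i$ lift to $W(K)$, so
$w$ lifts to $W(K^*)$. Now apply Lemma \ref{nbhd}.2.
\end{proof}

\begin{theorem}\label{ultra}
Let $\Phi=\prod_p{\bf F}_p/{\cal U}$ be a non-principal ultraproduct of the
finite prime fields. Let $X/\Q$ be an elliptic curve or a curve of genus at
least $2$. There are an ultrapower $\Omega$ of $\Phi$ and a curve $Y/\Omega$,
whose moduli point is generic over $\Q$, such that $\Omega(X)$ and $\Omega(Y)$
are Galois equivalent but not isomorphic.

The field $\Omega$ is again an ultraproduct of finite fields. Under the
continuum hypothesis one can take $\Omega=\Phi$.
\end{theorem}

\begin{proof}
Let $k$ be a countable elementary subfield of $\Phi$, and let $K$ be a
$\Sigma$-field over $k$. Then $K\equiv\Phi$ by Fact \ref{PAC}.2. Let
${\cal X}\to S$ be the Weierstrass family, respectively the tricanonical family,
over $k$. Let $x\in S(k)$ be a point with fibre $X_k$. By ($\Sigma1$),
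$[x]\in\Sigma(S)$.

Choose dense open subsets $O_1\supseteq O_2\supseteq\cdots$ of $S$ whose
intersection is the generic point. By Lemma \ref{lift} and ($\Sigma2$), $[x]$
has a lift in $\Sigma(O_i)$. By (R2) there is $y_i\in O_i(K)$ with $[y_i]=[x]$
in $\Sec(S)$. Proposition \ref{backforth} gives a matching between $X_K$ and
${\cal X}_{y_i}$.

Let $K^*$ be a non-principal ultrapower of $K$ over the natural numbers. The
sequence $(y_i)$ defines a point $y\in S(K^*)$ above the generic point of $S$.
By Lemma \ref{Los} there is a matching between $X_{K^*}$ and $Y={\cal X}_y$.

As $K^*\equiv\Phi$, the Keisler--Shelah theorem ([CK], Section 6.1) shows that
some ultrapower $\Omega$ of $K^*$ is isomorphic to an ultrapower of $\Phi$. Under
the continuum hypothesis, $K^*$ and $\Phi$ are saturated of cardinality
$\aleph_1$, hence isomorphic, and we take $\Omega=K^*$. By Lemma \ref{Los} again,
there is a matching over $\Omega$. By Proposition \ref{equivalence}, $\Omega(X)$
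and $\Omega(Y)$ are Galois equivalent.

An isomorphism $\Omega(X)\to\Omega(Y)$ would restrict to an automorphism of
$\Omega$, by Observation \ref{definable}. Since $X$ is defined over $\Q$, this
would give $Y_\Omega\cong X_\Omega$. But the moduli point of $X$ is rational,
whereas that of $Y$ is the generic point of a space of positive dimension.
\end{proof}

\subsection{Where the reconstruction breaks down}

Call $a\in K^\times$ {\bf divisible} if it is an $n$-th power in $K$ for every
$n$. The divisible elements form the kernel of the Kummer map
$\kappa:K^\times\to H^1(G_K,\Zh(1))$.

Every $\Sigma$-field has divisible elements other than $1$. Indeed, the class
$[1]\in\Sigma({\bf G}_m)$ has a lift in $\Sigma({\bf G}_m\setminus\{1\})$. So it
comes from some $a\neq1$, and by Lemma \ref{nbhd} this point lifts to all Kummer
covers. In particular, our fields are not Kummer-faithful.

For the rational function field, such elements are necessary for a
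counterexample. This follows from the usual Kummer argument (cf.\ [Na], [Mo2]),
which we include for comparison.

\begin{proposition}
Let $K,L$ be neutral extensions of a field $k$ such that $K(t)$ and $L(t)$ are
Galois equivalent. If $1$ is the only divisible element of $K^\times$, then
$K\cong L$.
\end{proposition}

\begin{proof}
Let $(\alpha,\beta)$ be a Galois equivalence. After a M\"obius transformation we
may assume that $\beta$ fixes $0,1,\infty$. It then restricts to a bijection
$K\to L$. On an inertia group $\Zh(1)$ at $\infty$, $\alpha$ is multiplication
by some $\lambda\in\Zh^\times$.

Dividing by the inertia groups of all other points, $\alpha$ induces an
isomorphism between the arithmetic fundamental groups of
${\bf P}^1\setminus\{0,\infty\}$ over $K$ and over $L$. These are extensions of
$G_k$ by $\Zh(1)$, and the isomorphism acts on $\Zh(1)$ by $\lambda$. The
sections given by the decomposition groups of $a$ and of $1$ differ by
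$\kappa(a)$. The same argument applies to ${\bf P}^1\setminus\{1,\infty\}$ and
the function $1-t$. We obtain
$$\kappa(\beta a)=\lambda\kappa(a)\quad(a\neq0),\qquad
\kappa(1-\beta a)=\lambda\kappa(1-a)\quad(a\neq1).$$

As $\kappa$ is injective on $K^\times$ and $\beta$ is bijective, $\kappa$ is
injective on $L^\times$. So $\beta$ is multiplicative and
$\beta(1-a)=1-\beta a$. In particular $\beta(-1)=-1$. The identity
$a+b=a\,(1-(-b/a))$ now shows that $\beta$ is additive.
\end{proof}

\begin{remark}\rm
Three questions are not settled here.
\begin{enumerate}
\item The fields in Corollary \ref{theories} are elementarily equivalent. We do
not know whether $G_{K(t)}$ determines the first-order theory of a pseudofinite
field $K$ of characteristic $0$.
\item All our constant fields are transcendental over $\Q$, because Lemma
\ref{cut} needs $\dim B\geq1$. The method gives no examples over algebraic
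extensions of $\Q$.
\item Lemma \ref{exact} rests on the topological triviality of families of
punctured curves. The method says nothing about constant fields of positive
characteristic.
\end{enumerate}
\end{remark}

\begin{thebibliography}{SGA1}

\bibitem[An]{An} M.P. Anderson, {\em Exactness properties of profinite
completion functors}, Topology {\bf 13} (1974), 229--239.

\bibitem[Ax]{Ax} J. Ax, {\em The elementary theory of finite fields}, Ann. of
Math. {\bf 88} (1968), 239--271.

\bibitem[BT]{BT} F. Bogomolov, Yu. Tschinkel, {\em Reconstruction of function
fields}, Geom. Funct. Anal. {\bf 18} (2008), 400--462.

\bibitem[CK]{CK} C.C. Chang, H.J. Keisler, {\em Model theory}, 3rd ed.,
North-Holland, 1990.

\bibitem[CP]{CP} S. Corry, F. Pop, {\em The pro-$p$ Hom-form of the birational
anabelian conjecture}, J. reine angew. Math. {\bf 628} (2009), 121--127.

\bibitem[DM]{DM} P. Deligne, D. Mumford, {\em The irreducibility of the space of
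curves of given genus}, Publ. Math. IH\'ES {\bf 36} (1969), 75--109.

\bibitem[Do]{Do} A. Douady, {\em D\'etermination d'un groupe de Galois}, C. R.
Acad. Sci. Paris {\bf 258} (1964), 5305--5308.

\bibitem[EP]{EP} A.J. Engler, A. Prestel, {\em Valued fields}, Springer, 2005.

\bibitem[FJ]{FJ} M.D. Fried, M. Jarden, {\em Field arithmetic}, 3rd ed.,
Springer, 2008.

\bibitem[FL]{FL} W. Fulton, R. Lazarsfeld, {\em Connectivity and its
applications in algebraic geometry}, Lecture Notes in Math. {\bf 862}, Springer,
1981, 26--92.

\bibitem[FN]{FN} E. Fadell, L. Neuwirth, {\em Configuration spaces}, Math.
Scand. {\bf 10} (1962), 111--118.

\bibitem[Ho]{Ho} Y. Hoshi, {\em On the Grothendieck conjecture for affine
hyperbolic curves over Kummer-faithful fields}, Kyushu J. Math. {\bf 71} (2017),
1--29.

\bibitem[JK]{JK} M. Jarden, U. Kiehne, {\em The elementary theory of algebraic
fields of finite corank}, Invent. Math. {\bf 30} (1975), 275--294.

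\bibitem[KN]{KN} W. Krull, J. Neukirch, {\em Die Struktur der absoluten
Galoisgruppe \"uber dem K\"orper ${\bf R}(t)$}, Math. Ann. {\bf 193} (1971),
197--209.

\bibitem[Ko]{Ko} J. Koenigsmann, {\em On the `Section Conjecture' in anabelian
geometry}, J. reine angew. Math. {\bf 588} (2005), 221--235.

\bibitem[Mi]{Mi} J.S. Milne, {\em Arithmetic duality theorems}, 2nd ed., 2006.

\bibitem[Mo1]{Mo1} S. Mochizuki, {\em The local pro-$p$ anabelian geometry of
curves}, Invent. Math. {\bf 138} (1999), 319--423.

\bibitem[Mo2]{Mo2} S. Mochizuki, {\em Topics in absolute anabelian geometry III:
global reconstruction algorithms}, J. Math. Sci. Univ. Tokyo {\bf 22} (2015),
939--1156.

\bibitem[MST]{MST} A. Minamide, K. Sawada, S. Tsujimura, {\em Families
preserving isomorphisms via techniques in anabelian geometry: with an
application to a generalized Neukirch--Uchida theorem}, arXiv:2608.01417 (2026).

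\bibitem[Na]{Na} H. Nakamura, {\em Rigidity of the arithmetic fundamental group
of a punctured projective line}, J. reine angew. Math. {\bf 405} (1990),
117--130.

\bibitem[OA]{OA} OpenAI, {\em The Bogomolov--Pop reconstruction theorem},
preprint, 2026, github.com/openai/math.

\bibitem[Po1]{Po1} F. Pop, {\em On Grothendieck's conjecture of birational
anabelian geometry}, Ann. of Math. {\bf 139} (1994), 145--182.

\bibitem[Po2]{Po2} F. Pop, {\em On the birational anabelian program initiated by
Bogomolov I}, Invent. Math. {\bf 187} (2012), 511--533.

\bibitem[RW]{RW} D.S. Rim, G. Whaples, {\em Global norm-residue map over
quasi-finite field}, Nagoya Math. J. {\bf 27} (1966), 323--329.

\bibitem[SGA1]{SGA1} A. Grothendieck, {\em Rev\^etements \'etales et groupe
fondamental}, Lecture Notes in Math. {\bf 224}, Springer, 1971.

\bibitem[Ta]{Ta} A. Tamagawa, {\em The Grothendieck conjecture for affine
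curves}, Compositio Math. {\bf 109} (1997), 135--194.

\bibitem[Uc]{Uc} K. Uchida, {\em Isomorphisms of Galois groups of algebraic
function fields}, Ann. of Math. {\bf 106} (1977), 589--598.

\end{thebibliography}
\end{document}
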